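\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Markov--Bernstein inequalities via log-convexity]
{Dimension-free Markov--Bernstein inequalities via log-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 41A17; Secondary 41A63, 60E15}

\keywords{Markov--Bernstein inequality; Gaussian measure; log-convexity;
product measure}

\begin{abstract}
We give a short self-contained proof of the inequality
\[
\|\nabla f\|_{L^p(\gamma^n)}\le e\sqrt{2d/p}\,\|f\|_{L^p(\gamma^n)}
\]
for all real $p\ge2$ and all polynomials $f$ of degree at most $d$, where
$\gamma^n$ is the standard Gaussian measure. It contains Kosov's Gaussian
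theorem and removes a factor $2$ from the later estimate of Chen, Chewi, Lu,
and Zhang. The main point is that the $p$-th moment of $f$ is log-convex along
a complex heat flow. This follows from one integration by parts formula and
the Cauchy--Schwarz inequality.

We also give short proofs, with smaller constants, of Kosov's inequalities for
even exponents on the cube and for products of unimodal or Freud-type
densities.
\end{abstract}

\maketitle

\section{Introduction}

A Markov--Bernstein inequality limits how large the derivative of a polynomial
of degree $d$ can be in comparison with the polynomial. In the uniform norm on
$[-1,1]$, the ratio is at most $d^2$ by Markov's theorem, and at most $d$ by
Bernstein's theorem if the derivative is multiplied by $\sqrt{1-x^2}$,
see~\cite{BE}. For polynomials in many independent random variables, one wants
such bounds for the $L^p$ norm of the whole gradient, with constants that do
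not grow with the number of variables. Kosov~\cite{Kos} obtained bounds of this
kind for several classes of product measures. The purpose of this paper is to
prove them by simpler arguments.

\subsection{The Gaussian inequality}

Let $\gamma^n$ be the standard Gaussian measure on $\R^n$, and let
$\mathcal P_d(\R^n)$ consist of the real polynomials of degree at most $d$.
Eskenazis and Ivanisvili~\cite{EI} asked whether Freud's one-dimensional
inequality~\cite{Fr}, whose constant is of order $\sqrt d$, holds uniformly in
$n$. Using complex hypercontractivity and Meyer's inequality, they proved a
dimension-free bound with a larger power of $d$ for $p\ne2$.
Kosov~\cite[Theorem~1.2]{Kos} showed that, for $p\ge4$ and
$f\in\mathcal P_d(\R^n)$,
\begin{equation}\label{eq-Kos}
\|\nabla f\|_{L^p(\gamma^n)}\le C(p)d^{\frac12+\theta_p}\|f\|_{L^p(\gamma^n)},
\end{equation}
where
\[
\theta_p:=\frac1\pi\arctan\frac{p-2k}{2\sqrt{k(p-k)}}\le\frac2{3p},
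\qquad k:=\lfloor p/2\rfloor,
\]
and where $C(p)=3\sqrt p$ is admissible for even $p$. His proof estimates the
divergence of truncations of the fields $|\nabla f|^a\nabla f$. For non-even
$p$, it also uses a vector-valued form of the theorem of~\cite{EI}.

Chen, Chewi, Lu, and Zhang~\cite[Theorem~1.2]{CCLZ} then reached the order
$\sqrt d$ for every $p\ge2$. Their constant is at most $2e\sqrt{2d/p}$, and the
first factor $2$ can be omitted if $p$ is an even integer or if $f$ is even or
odd. They also showed that the order $\sqrt{d/p}$ is optimal and that the
question of~\cite{EI} has a negative answer for $p=1$. They left the range
$1<p<2$ open, and we do not address it.

Our main result is a direct proof of the following estimate.

\begin{theorem}\label{th-gauss}
Let $p\ge2$ and $n,d\in\mathbb N$. Every $f\in\mathcal P_d(\R^n)$ satisfies
\[
\|\nabla f\|_{L^p(\gamma^n)}\le e\sqrt{\frac{2d}{p}}\,\|f\|_{L^p(\gamma^n)}.
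\]
\end{theorem}

Since $\theta_p\ge0$ and $e\sqrt{2/p}\le3\sqrt p$, this gives \eqref{eq-Kos}
with $C(p)=3\sqrt p$ for all $p\ge4$. The upper bound on $\theta_p$ is no
longer needed, but it is immediate from
$\sin(\pi\theta_p)=(p-2k)/p\le2/p$ and $\arcsin x\le\pi x/3$ on $[0,1/2]$.

The closest earlier proof is that of~\cite{CCLZ}, outlined in Section~1.2 of
that paper. It is based on complex Gaussian rotations and has three stages. A
moment recursion in the Fock space yields a comparison for homogeneous
holomorphic polynomials. Homogenization with auxiliary Gaussian variables
carries the comparison over to the even and odd parts of $f$. Cauchy's formula
then extracts the gradient. The strategy of combining a complex moment
comparison with Cauchy's formula is theirs, and we keep it.

What is new here is a single convexity argument that replaces the first two
stages and applies to $f$ as it stands. Let $X$ and $W$ be independent standard
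Gaussian vectors in $\R^n$ and $\CC^n$, and put $Z_t=X+\sqrt{e^t-1}\,W$. Let
$N$ be the Ornstein--Uhlenbeck operator written in holomorphic derivatives. The
derivative of $\E\psi(Z_t)$ can be computed by applying either $N$ or its
conjugate to $\psi$. If we use each of them once, then, with $g$ a local branch
of $f^{p/2}$ and all functions evaluated at $Z_t$,
\[
u(t):=\E|f|^p=\E|g|^2,\qquad u'(t)=\E[\bar g\,Ng],\qquad u''(t)=\E|Ng|^2 .
\]
Thus $\log u$ is convex. Its slope at infinity is at most $pd/2$, so its slope
is at most $pd/2$ everywhere. This is the required comparison.

\begin{remark}
Several ingredients are classical. The convexity statement is modelled on
Hardy's theorem on integral means~\cite{Har}. Up to scaling, the laws of $Z_t$
are the measures on $\CC^n$ for which van Eijndhoven and Meyers~\cite{EM}
proved the orthogonality of Hermite polynomials, see also~\cite{DH}. That
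orthogonality gives the case $p=2$ of the comparison. Computing with $|f|^p$ as
the squared modulus of a holomorphic function is familiar from holomorphic
hypercontractivity~\cite{Car,Gro}. Real Gaussian rotations were already used
for this problem in an argument attributed in~\cite{EI} to Maurey and Pisier.
None of these results is needed in the proof below.
\end{remark}

\subsection{The cube, unimodal densities, and Freud-type densities}

For $p=2k$, the function $f^{p/2}$ is a polynomial. The moment comparison then
follows, for an arbitrary measure, from the $L^2$ Markov--Bernstein inequality.
This recovers the other results of Kosov~\cite[Theorems~1.4, 1.6,
and~1.8]{Kos}. A density on $\R$ is called unimodal if it is nondecreasing up
to some point and nonincreasing after it. For $m\in\mathbb N$, let $\nu_m$ be
the probability measure on $\R$ with density proportional to $e^{-|t|^{2m}}$.

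\begin{theorem}\label{th-prod}
Let $k,n,d\in\mathbb N$ and $f\in\mathcal P_d(\R^n)$.

{\rm(i)} If $\mu=\mu_1\otimes\cdots\otimes\mu_n$ and each $\mu_j$ has a
unimodal probability density bounded by $M$, then
\[
\|\nabla f\|_{L^{2k}(\mu)}\le15kMd^2\|f\|_{L^{2k}(\mu)}.
\]
In particular, this holds on the cube $[-1,1]^n$ with $M=1/2$.

{\rm(ii)} For every $m\in\mathbb N$, with a constant depending only on $m$,
\[
\|\nabla f\|_{L^{2k}(\nu_m^n)}\le C(m)d^{1-\frac1{2m}}\|f\|_{L^{2k}(\nu_m^n)}.
\]

{\rm(iii)} On the cube,
\[
\Bigl\|\Bigl(\sum_{j=1}^n(1-x_j^2)(\partial_{x_j}f)^2\Bigr)^{1/2}
\Bigr\|_{L^{2k}([-1,1]^n)}\le e\sqrt2\,d\,\|f\|_{L^{2k}([-1,1]^n)},
\]
and the factor $e$ can be omitted for $k=1$.
\end{theorem}

For $k\ge2$, the constants $15k$ and $e\sqrt2$ replace $736k^3$ and $46k^2$
from~\cite{Kos}. We borrow two ideas from that paper: reducing even exponents
to $L^2$ by multiplying polynomials, and slicing a unimodal density into
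intervals. As in~\cite{Kos}, we quote standard facts on Legendre polynomials
and the one-dimensional inequality for Freud weights.

\subsection{Notation}

The random vector $X$ has law $\gamma^n$. The vector $W$ is independent of $X$
and has density $\pi^{-n}e^{-|w|^2}$ on $\CC^n$. Polynomials on $\R^n$ are
extended holomorphically to $\CC^n$. For $z_j=x_j+iy_j$, we write
\[
\partial_j:=\tfrac12(\partial_{x_j}-i\partial_{y_j}),\qquad
\bar\partial_j:=\tfrac12(\partial_{x_j}+i\partial_{y_j}).
\]
The class $C^r_P(\CC^n)$ consists of the complex-valued $C^r$ functions on
$\CC^n=\R^{2n}$ whose derivatives of orders $0,\ldots,r$ grow at most
polynomially.

\section{The Gaussian case}

\subsection{Complex Gaussian integration by parts}

For $t\ge0$, put $Z_t:=X+\sqrt{e^t-1}\,W$, and let
\[
N:=\sum_{j=1}^n\bigl(z_j\partial_j-\partial_j^2\bigr),\qquad
\bar N:=\sum_{j=1}^n\bigl(\bar z_j\bar\partial_j-\bar\partial_j^2\bigr).
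\]

\begin{lemma}\label{lem-flow}
For $\psi\in C^2_P(\CC^n)$ and $t>0$,
\[
\frac{d}{dt}\E\psi(Z_t)=\E(N\psi)(Z_t)=\E(\bar N\psi)(Z_t).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sqrt{e^t-1}$ and evaluate all functions at $Z_t=X+\sigma W$.
For $\varphi\in C^1_P(\CC^n)$, integration by parts gives
\[
\E[X_j\varphi]=\E[\partial_j\varphi+\bar\partial_j\varphi],\quad
\E[W_j\varphi]=\sigma\E[\bar\partial_j\varphi],\quad
\E[\overline{W}_j\varphi]=\sigma\E[\partial_j\varphi].
\]
By the last two formulas and $2\sigma\sigma'=e^t$,
\[
\frac d{dt}\E\psi
=\sigma'\sum_j\E[W_j\partial_j\psi+\overline{W}_j\bar\partial_j\psi]
=e^t\sum_j\E[\partial_j\bar\partial_j\psi].
\]
By the first two formulas and $1+\sigma^2=e^t$,
\[
\E[N\psi]=\sum_j\E[(X_j+\sigma W_j)\partial_j\psi-\partial_j^2\psi]
=e^t\sum_j\E[\partial_j\bar\partial_j\psi].
\]
This proves the identity for $N$. For $\bar N$, apply it to $\bar\psi$ and take
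complex conjugates.
\end{proof}

\subsection{Key lemmas}

\begin{lemma}\label{lem-comp}
Let $p\ge2$ and $f\in\mathcal P_d(\R^n)$. Then, for all $t\ge0$,
\[
\E|f(Z_t)|^p\le e^{pdt/2}\,\E|f(X)|^p.
\]
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$. Put $\psi:=|f|^p$ and $u(t):=\E\psi(Z_t)$.
The function $u$ is positive and continuous on $[0,\infty)$.

Near any point where $f\ne0$, we have $\psi=g\bar g$, where $g$ is a
holomorphic branch of $f^{p/2}$. The operator $N$ treats antiholomorphic
factors as constants, and $\bar N$ does the same with holomorphic factors, such
as $Ng$. Hence $N\psi=\bar g\,Ng$ and $\bar NN\psi=|Ng|^2$. In particular,
\begin{equation}\label{eq-point}
|N\psi|^2=\psi\cdot\bar NN\psi\quad\text{on }\{f\ne0\},
\end{equation}
an identity in which the branch $g$ no longer appears.

Suppose that $p\ge4$ or $p=2$. Then $w\mapsto|w|^p$ is of class $C^4$ on $\CC$,
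so $\psi\in C^4_P(\CC^n)$. For $t>0$, apply Lemma~\ref{lem-flow} to $\psi$ with
the operator $N$, and then to $N\psi$ with the operator $\bar N$:
\begin{equation}\label{eq-der}
u'(t)=\E(N\psi)(Z_t),\qquad u''(t)=\E(\bar NN\psi)(Z_t).
\end{equation}
Since $Z_t$ has a density on $\CC^n$, we have $f(Z_t)\ne0$ almost surely. Thus
\eqref{eq-point} and the Cauchy--Schwarz inequality give $(u')^2\le uu''$, and
the function
\[
v(t):=\log u(t)-pdt/2
\]
is convex on $[0,\infty)$. It is also bounded above, because
$|f(z)|\le C(f)(1+|z|)^d$ and $|Z_t|\le e^{t/2}(|X|+|W|)$. A convex function
bounded above on $[0,\infty)$ is nonincreasing. Therefore $v(t)\le v(0)$, as
claimed.

The remaining range $2<p<4$, which is not needed for \eqref{eq-Kos}, requires
only a smoothing. Let $\varepsilon>0$, and let $\xi$ be a copy of $W_1$
independent of $(X,W)$. Take now $\psi:=|f+\varepsilon\xi|^p$, and let $\E$
include the average over $\xi$. The derivatives of $|w|^p$ of order $j\le4$ are
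$O(|w|^{p-j})$. They are locally integrable on $\CC$ and agree with the
distributional derivatives, since the boundary terms on a small circle
$|w|=\delta$ are $O(\delta^{p-2})$. Consequently, the Gaussian convolution
$\Phi(w):=\E|w+\varepsilon\xi|^p$ belongs to $C^4_P(\CC)$ and can be
differentiated four times under the expectation. By the chain rule, the same is
true of $\Phi\circ f=\E_\xi\psi$ on $\CC^n$. Two applications of
Lemma~\ref{lem-flow}, starting from this function, give \eqref{eq-der} again.
Moreover, \eqref{eq-point} holds on $\{f+\varepsilon\xi\ne0\}$ for each value
of $\xi$. The preceding argument now yields
\[
\E|f(Z_t)+\varepsilon\xi|^p\le e^{pdt/2}\,\E|f(X)+\varepsilon\xi|^p,
\]
and we let $\varepsilon\to0$.
\end{proof}

The second lemma is Cauchy's estimate in averaged form.

\begin{lemma}\label{lem-cauchy}
For $p\ge1$ and every holomorphic polynomial $h$ on $\CC^n$,
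\[
|\nabla h(0)|^p\le\Bigl(\frac{2e}p\Bigr)^{p/2}\E|h(W)|^p,
\]
where $\nabla h=(\partial_1h,\ldots,\partial_nh)$.
\end{lemma}

\begin{proof}
The linear part of $h$ is given by
\[
\sum_{j=1}^n\partial_jh(0)W_j
=\frac1{2\pi}\int_0^{2\pi}h(e^{i\theta}W)e^{-i\theta}\,d\theta.
\]
The left-hand side has the law of $|\nabla h(0)|W_1$, and $e^{i\theta}W$ has
the law of $W$. By Jensen's inequality,
$|\nabla h(0)|^p\,\E|W_1|^p\le\E|h(W)|^p$. Finally,
\[
\E|W_1|^p\ge(p/2)^{p/2}\,\mathbb P(|W_1|^2\ge p/2)=(p/2)^{p/2}e^{-p/2}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th-gauss}}

Apply Lemma~\ref{lem-cauchy} to $h(w)=f(x+w/\sqrt d)$ and integrate in $x$
against $\gamma^n$. Then use Lemma~\ref{lem-comp} with $e^t=1+1/d$. This gives
\begin{align*}
\|\nabla f\|_{L^p(\gamma^n)}
&\le\sqrt{\frac{2ed}p}\,\bigl(\E|f(X+W/\sqrt d)|^p\bigr)^{1/p}\\
&\le\sqrt{\frac{2ed}p}\Bigl(1+\frac1d\Bigr)^{d/2}\|f\|_{L^p(\gamma^n)}
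\le e\sqrt{\frac{2d}p}\,\|f\|_{L^p(\gamma^n)}.
\end{align*}
The theorem is proved.
\qed

\section{Other product measures}

\subsection{Reduction to the exponent two}

Let $f\in\mathcal P_d(\R^n)$, $x\in\R^n$, and $s_1,\ldots,s_n\ge0$. Apply
Lemma~\ref{lem-cauchy} with $p=2k$ to
\[
h(w)=f(x_1+\sqrt{s_1}\,w_1,\ldots,x_n+\sqrt{s_n}\,w_n).
\]
The monomials $W^\alpha$ are orthogonal and $\E|W^\alpha|^2=\alpha!$. Taylor's
formula for $f^k$ therefore gives the pointwise estimate
\begin{equation}\label{eq-taylor}
\Bigl(\frac ke\sum_{j=1}^ns_j(\partial_{x_j}f)^2\Bigr)^k
\le\sum_\alpha\frac{s_1^{\alpha_1}\cdots s_n^{\alpha_n}}{\alpha!}
\bigl(\partial^\alpha(f^k)\bigr)^2 .
\end{equation}

\begin{lemma}\label{lem-power}
Let $\mu$ be a measure on $\R^n$ with finite moments, and let $K>0$ be such
that $\|\nabla g\|_{L^2(\mu)}\le K\|g\|_{L^2(\mu)}$ for all
$g\in\mathcal P_{kd}(\R^n)$. Then
\[
\|\nabla f\|_{L^{2k}(\mu)}\le\frac{eK}k\|f\|_{L^{2k}(\mu)}
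\quad\forall f\in\mathcal P_d(\R^n).
\]
\end{lemma}

\begin{proof}
When all $s_j$ equal $s$, the right-hand side of \eqref{eq-taylor} is
\[
\sum_{l\ge0}\frac{s^l}{l!}\sum_{1\le j_1,\ldots,j_l\le n}
\bigl(\partial_{x_{j_1}}\cdots\partial_{x_{j_l}}(f^k)\bigr)^2.
\]
By $l$ applications of the hypothesis, the integral of the inner sum is at most
$K^{2l}\int f^{2k}\,d\mu$. Hence
\begin{equation}\label{eq-exp}
\Bigl(\frac{ks}e\Bigr)^k\int|\nabla f|^{2k}\,d\mu\le e^{sK^2}\int f^{2k}\,d\mu,
\end{equation}
and we choose $s=k/K^2$.
\end{proof}

\subsection{The $L^2$ inequality for products}

\begin{lemma}\label{lem-tensor}
Let $\mu_1,\ldots,\mu_n$ be absolutely continuous probability measures on $\R$
with finite moments, and let $\mu$ be their product. Suppose that $a>1/2$ and
\[
\|h'\|_{L^2(\mu_j)}\le Ar^a\|h\|_{L^2(\mu_j)}
\]
for all $j$, all $r\in\mathbb N$, and all $h\in\mathcal P_r(\R)$. Then, for
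$D\in\mathbb N$ and $g\in\mathcal P_D(\R^n)$,
\[
\|\nabla g\|_{L^2(\mu)}^2\le\frac{2A^2D^{2a}}{1-2^{1-2a}}\|g\|_{L^2(\mu)}^2.
\]
\end{lemma}

\begin{proof}
Expand $g=\sum_{|\mathbf r|\le D}c_{\mathbf r}U_{\mathbf r}$, where
$U_{\mathbf r}$ is the product of the orthonormal polynomials of degrees
$r_1,\ldots,r_n$ for $\mu_1,\ldots,\mu_n$, and $|\mathbf r|=\sum_jr_j$. Fix
$j$. For $l\ge0$, put $D_l:=2^{-l}D$, and let $g_l$ be the sum of the terms
with $D_l/2<r_j\le D_l$. The terms with $r_j=0$ do not depend on $x_j$. Using
the hypothesis in the variable $x_j$ and then the Cauchy--Schwarz inequality,
we get, with all norms in $L^2(\mu)$,
\begin{align*}
\|\partial_{x_j}g\|^2\le\Bigl(A\sum_lD_l^a\|g_l\|\Bigr)^2
&\le A^2\Bigl(\sum_lD_l^{2a-1}\Bigr)\Bigl(\sum_lD_l\|g_l\|^2\Bigr)\\
&\le\frac{A^2D^{2a-1}}{1-2^{1-2a}}\sum_{\mathbf r}2r_jc_{\mathbf r}^2.
\end{align*}
Summation over $j$ completes the proof.
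\end{proof}

\subsection{Proof of Theorem~\ref{th-prod}}

Let $q_r$ be the Legendre polynomials, normalized in $L^2([-1,1])$. We use the
classical identities (see~\cite[Chapter~IV]{Sz})
\begin{equation}\label{eq-leg-1}
\int_{-1}^1(q_r')^2\,dx=r(r+1)\bigl(r+\tfrac12\bigr)
\end{equation}
and, for $0\le b\le r$,
\begin{equation}\label{eq-leg-2}
\int_{-1}^1(1-x^2)^bq_r^{(b)}q_l^{(b)}\,dx=\delta_{rl}\frac{(r+b)!}{(r-b)!}.
\end{equation}

(i) We may assume that the $\mu_j$ have compact supports. Indeed, their
normalized restrictions to $[-R,R]$ are unimodal, with density bounds tending
to $M$ as $R\to\infty$, and the inequality passes to the limit by monotone
convergence.

Let $h\in\mathcal P_r(\R)$. By \eqref{eq-leg-1},
$\sum_{l\le r}\int_{-1}^1(q_l')^2\,dx\le3r^4$. Expanding $h$ in Legendre
polynomials, applying the Cauchy--Schwarz inequality, and rescaling, we obtain
\[
|I|^2\int_I(h')^2\,dx\le12r^4\int_Ih^2\,dx
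\]
for every bounded interval $I$. Let $\varrho$ be the density of $\mu_j$. The
sets $I_t=\{\varrho>t\}$, $0<t<M$, are intervals. Their length is nonincreasing
in $t$ and has mean $1/M$ over $(0,M)$. For $0<\tau\le M$, its mean over
$(0,\tau)$ is therefore at least $1/M$, whence
$\int_0^\tau|I_t|^2\,dt\ge\tau/M^2$. Taking $\tau=\varrho(x)$ and using
Fubini's theorem, we find
\[
\frac1{M^2}\int_\R(h')^2\varrho\,dx
\le\int_0^M|I_t|^2\int_{I_t}(h')^2\,dx\,dt
\le12r^4\int_\R h^2\varrho\,dx.
\]
Thus Lemma~\ref{lem-tensor} applies with $a=2$ and $A^2=12M^2$, and then
Lemma~\ref{lem-power} applies with $K=\sqrt{192/7}\,M(kd)^2$. Since
$e\sqrt{192/7}<15$, this proves (i).

(ii) The measure $\nu_1$ is a dilation of $\gamma^1$, so the case $m=1$ follows
from Theorem~\ref{th-gauss}. For $m\ge2$, the one-dimensional inequality for
Freud weights~\cite{LL} states that
\[
\|h'\|_{L^2(\nu_m)}\le A(m)r^{1-\frac1{2m}}\|h\|_{L^2(\nu_m)}
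\quad\forall h\in\mathcal P_r(\R).
\]
Apply Lemma~\ref{lem-tensor} with $a=1-\frac1{2m}>\frac12$ and $D=kd$, and then
Lemma~\ref{lem-power}. The resulting constant is
$C(m)k^{a-1}d^a\le C(m)d^a$.

(iii) Write
$f^k=\sum_{|\mathbf r|\le kd}c_{\mathbf r}\,q_{r_1}(x_1)\cdots q_{r_n}(x_n)$
and put
\[
\lambda_{\mathbf r}:=\sum_{j=1}^nr_j(r_j+1)\le2(kd)^2.
\]
Take $s_j=s(1-x_j^2)$ in \eqref{eq-taylor} and integrate over the cube. Since
\[
\frac{(r+b)!}{(r-b)!}=\prod_{i=0}^{b-1}\bigl(r(r+1)-i(i+1)\bigr)
\le\bigl(r(r+1)\bigr)^b,
\]
the identity \eqref{eq-leg-2} bounds the integral of the right-hand side by
\[
\sum_{\mathbf r}c_{\mathbf r}^2e^{s\lambda_{\mathbf r}}
\le e^{2s(kd)^2}\int_{[-1,1]^n}f^{2k}\,dx.
\]
This is \eqref{eq-exp} for the weighted gradient with $K=\sqrt2\,kd$, and
$s=k/K^2$ gives the constant $e\sqrt2\,d$. For $k=1$, \eqref{eq-leg-2} with
$b=1$ shows directly that the squared $L^2$ norm of the weighted gradient
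equals $\sum_{\mathbf r}\lambda_{\mathbf r}c_{\mathbf r}^2$, which is at most
$2d^2\|f\|_{L^2([-1,1]^n)}^2$.
\qed

\begin{thebibliography}{99}

\bibitem{BE}
P.~Borwein and T.~Erd\'elyi,
\emph{Polynomials and Polynomial Inequalities},
Graduate Texts in Mathematics 161, Springer, New York, 1995.

\bibitem{Car}
E.~A.~Carlen,
\emph{Some integral identities and inequalities for entire functions and their
application to the coherent state transform},
J. Funct. Anal. \textbf{97} (1991), 231--249.

\bibitem{CCLZ}
F.~Chen, S.~Chewi, J.~Lu, and M.~S.~Zhang,
\emph{Sharp Gaussian divergence and Bernstein--Markov inequalities},
arXiv:2609.32851 (2026).

\bibitem{DH}
B.~K.~Driver and B.~C.~Hall,
\emph{Yang--Mills theory and the Segal--Bargmann transform},
Comm. Math. Phys. \textbf{201} (1999), 249--290.

\bibitem{EM}
S.~J.~L.~van Eijndhoven and J.~L.~H.~Meyers,
\emph{New orthogonality relations for the Hermite polynomials and related
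Hilbert spaces},
J. Math. Anal. Appl. \textbf{146} (1990), 89--98.

\bibitem{EI}
A.~Eskenazis and P.~Ivanisvili,
\emph{Dimension independent Bernstein--Markov inequalities in Gauss space},
J. Approx. Theory \textbf{253} (2020), 105377.

\bibitem{Fr}
G.~Freud,
\emph{A certain inequality of Markov type},
Dokl. Akad. Nauk SSSR \textbf{197} (1971), 790--793.

\bibitem{Gro}
L.~Gross,
\emph{Hypercontractivity over complex manifolds},
Acta Math. \textbf{182} (1999), 159--206.

\bibitem{Har}
G.~H.~Hardy,
\emph{The mean value of the modulus of an analytic function},
Proc. London Math. Soc. (2) \textbf{14} (1915), 269--277.

\bibitem{Kos}
E.~Kosov,
\emph{Dimension-free Markov--Bernstein inequalities for product measures},
arXiv:2606.13575 (2026).

\bibitem{LL}
A.~L.~Levin and D.~S.~Lubinsky,
\emph{$L_p$ Markov--Bernstein inequalities for Freud weights},
J. Approx. Theory \textbf{77} (1994), 229--248.

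\bibitem{Sz}
G.~Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc., Providence, RI, 1975.

\end{thebibliography}

\end{document}
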